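\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}
\newtheorem{prob}[defi]{Problem}

\newcommand{\CW}{\mathsf{CW}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\MQ}{\mathbf{MQ}}
\newcommand{\NQGL}{\mathbf{NQGL}}
\newcommand{\QK}{\mathbf{QK}}
\newcommand{\QKf}{\mathbf{QK4}}
\newcommand{\QGL}{\mathbf{QGL}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Lob}{L\"{o}b}
\newcommand{\Smor}{Smory\'{n}ski}

\title{Exact conditions for the fixed-point property\\ in predicate modal logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The de Jongh--Sambin fixed-point theorem fails for the predicate modal logic $\QGL$, whereas Iwata and Kurahashi proved that it holds for $\QK+\Box^{n+1}\bot$. We locate the boundary between these results. Call a class of Kripke frames \emph{thin} if, for some $c$, every world of height at least $c$ has at most $c$ individuals. First, we prove that a class of transitive conversely well-founded frames has the fixed-point property if and only if it is thin. The positive half comes from an effective fixed-point theorem, for predicate symbols of any arity, which contains both the de Jongh--Sambin theorem and the Iwata--Kurahashi theorem. Secondly, we characterize the existence of such fixed-points without transitivity. Finally, we determine all extensions of $\QGL$ with rigid equality, Kripke complete or not, which have the fixed-point property.
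\end{abstract}

\section{Introduction}

A formula $A(p)$ is \emph{modalized in $p$} if $p$ occurs in it only under $\Box$. De Jongh and Sambin \cite{Sam76} proved that in the provability logic $\GL$ every such formula has a fixed-point: a formula $F$ in the remaining variables with $\GL\vdash F\leftrightarrow A(F)$. Sacchetti \cite{Sac99,Sac01} obtained the same conclusion for $\mathbf K+\Box^{n+1}\bot$ and for $\mathbf K+\Box(\Box^np\to p)\to\Box p$. For effective fixed-points and interpolation in the latter logics, see \cite{KO,SS}.

With quantifiers, most known results are negative. Montagna \cite{Mon84} found a sentence with no fixed-point in $\QGL$, and \Smor\ \cite{Smo87} gave the simpler example $\forall x\Box(p\to P(x))$. The work closest to ours is that of Iwata and Kurahashi \cite{IK}. They settled the fixed-point property and its local version for five classes of frames, and showed that the former fails even for finite transitive irreflexive frames with finite domains. Their main positive result is an effective fixed-point theorem for $\QK+\Box^{n+1}\bot$. Recent papers on predicate provability logic, such as \cite{KK,RS}, concern completeness, and we know of no earlier necessary and sufficient condition for the fixed-point property in this setting.

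We give such a condition. A class of frames is \emph{thin} if there is $c\geq1$ such that every world $w$ of every frame in the class satisfies
\[
\text{the height of $w$ is less than $c$}\qquad\text{or}\qquad |D_w|\leq c .
\]
Besides the fixed-point property (FPP), we study the \emph{relational} fixed-point property (RFPP), in which the unknown is a predicate symbol of any arity. It corresponds to the diagonal lemma with free variables. Section 2 contains the definitions.

In Section 3, we show that a single sentence lacks a fixed-point over every non-thin subclass of $\CW$, the class of transitive conversely well-founded frames. In Section 4, we prove the RFPP for all logics \emph{of finite rank}. These include $\QK+\Box^{n+1}\bot$ as well as logics with no bound on height. Together the two sections give our main result, Theorem \ref{main}: a subclass of $\CW$ has the FPP exactly when it is thin.

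In Section 5, we drop transitivity and reduce the RFPP to thinness and the propositional FPP. In Section 6, we add rigid equality and drop Kripke completeness. Table 1 collects these criteria. In Section 7, we extend the failure of interpolation proved in \cite{IK}, and answer the problem posed at the end of that paper.

\begin{table}[ht]
\centering
\caption{Necessary and sufficient conditions}
\small
\begin{tabular}{lll}
\toprule
object & property & condition\\ \midrule
subclass of $\CW$ & FPP, RFPP & thin\\
subclass of $\CW$ & local FPP & each frame is thin\\
conversely well-founded class & RFPP & thin, and propositional FPP\\
extension of $\QGL^=$ & FPP, RFPP & proves a thinness axiom $\tau_c$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

\subsection{Logics and Kripke frames}

Formulas are built from $\top,\bot$ and atoms $P(\vec x)$ by $\neg,\to,\forall,\Box$. There are countably many predicate symbols of each arity, and those of arity $0$ serve as propositional variables. There are no constants or function symbols, and no equality unless we say so. We write $\boxdot A$ for $A\land\Box A$. In substitutions, bound variables are renamed to avoid capture.

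A \emph{logic} is a set of formulas which contains the axioms of predicate logic and $\Box(A\to B)\to(\Box A\to\Box B)$, and is closed under modus ponens, generalization, necessitation, and substitution of formulas (possibly with additional free variables) for predicate symbols. The least logic is $\QK$. Adding $\Box A\to\Box\Box A$ gives $\QKf$, and adding \Lob's axiom $\Box(\Box A\to A)\to\Box A$ gives $\QGL\supseteq\QKf$.

A \emph{frame} is a triple $\langle W,\prec,\{D_w\}_{w\in W}\rangle$, where $W$ and all $D_w$ are non-empty and $w\prec v$ implies $D_w\subseteq D_v$. A \emph{model} interprets, at each $w$, each predicate symbol by a relation on $D_w$. At $w$, quantifiers range over $D_w$ and $\Box$ ranges over the successors of $w$. A formula is \emph{valid} in a model if its universal closure is true at every world. The formulas valid in all models on the frames of a class $\CC$ form a logic $\MQ(\CC)$.

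A \emph{path of length $n$} is a sequence $w_0\prec\dots\prec w_n$, where $n\geq0$; we then call $w_n$ \emph{reachable} from $w_0$. Restriction to the worlds reachable from $w$ gives the submodel \emph{generated} by $w$, with \emph{root} $w$, and preserves truth. A frame is \emph{conversely well-founded} if it has no infinite path. In that case the \emph{height} is defined by $h(w)=\sup\{h(v)+1: w\prec v\}$. For $i\in\mathbb N$, we have $h(w)\geq i$ iff $w\models\Diamond^i\top$. If $h(w)\geq i$, then a world of height exactly $i$ is reachable from $w$: take a reachable world of least height $\geq i$. So in a frame of $\CW$, the successors of a world of finite height $n$ have exactly the heights $0,\dots,n-1$.

\begin{defi}
Let $c\geq1$. A frame is \emph{$c$-thin} if $|D_w|\leq c$ whenever a path of length $c$ starts at $w$. A class is \emph{thin} if there is $c$ such that all its frames are $c$-thin. A frame is thin if it is $c$-thin for some $c$.
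\end{defi}

\subsection{Fixed-point properties}

An \emph{equation} is an expression $X(\vec x)\leftrightarrow A$, where $X$ is a predicate symbol, $\vec x$ is a tuple of distinct variables containing the free variables of $A$, and $A$ is modalized in $X$. For formulas $C$ and $F(\vec x)$, let $C(F)$ be the result of replacing each atom $X(\vec y)$ of $C$ by $F(\vec y)$. A \emph{candidate} is a formula whose free variables are among $\vec x$ and whose predicate symbols occur in $A$ and differ from $X$. A \emph{fixed-point} in a logic $\LL$ is a candidate $F$ with $\LL\vdash F\leftrightarrow A(F)$.

A formula $A(p)$ modalized in $p$ is treated as a special equation. List its free variables as $\vec x$, rename its bound variables apart from $\vec x$, and replace $p$ by $X(\vec x)$ with $X$ new.

\begin{defi}\leavevmode
\begin{enumerate}
\item A logic has the \emph{FPP} if every $A(p)$ modalized in $p$ has a fixed-point in it. It has the \emph{RFPP} if every equation has a fixed-point in it.
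\item A class $\CC$ has the FPP or the RFPP if $\MQ(\CC)$ does. It has the \emph{local FPP} if $\{\mathcal F\}$ has the FPP for each $\mathcal F\in\CC$.
\item A class $\CC$ has the \emph{propositional FPP} if every propositional $A(p)$ modalized in $p$ has a propositional fixed-point in $\MQ(\CC)$.
\end{enumerate}
\end{defi}

The RFPP implies the FPP. The FPP implies the propositional FPP, since vacuous quantifiers can be deleted.

\subsection{The systems $\QGL_m$ and substitution}

To treat transitive and non-transitive logics together, fix $m\geq1$ and put
\[
\Box^+A:\equiv\Box A\land\dots\land\Box^mA,\qquad
\Box^*A:\equiv A\land\Box^+A,\qquad
\Diamond^*A:\equiv\neg\Box^*\neg A.
\]
Let $\QGL_m$ be $\QK+\Box^+(\Box^+A\to A)\to\Box^+A$, so that $\QGL_1=\QGL$. (Generalized \Lob\ axioms were considered by Sacchetti \cite{Sac01}.) The operator $\Box^+$ is normal, so the usual derivation of transitivity in $\GL$ \cite[Chapter 1]{Boo93} yields $\Box^+A\to\Box^+\Box^+A$. Hence $\QGL_m$ proves
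\begin{equation}\label{basic}
\Box^+A\to\Box\Box^*A,\qquad \Box^*A\to\Box\Box^*A,\qquad \Box^*(\Box^+A\to A)\to\Box^*A .
\end{equation}

The following facts are standard (cf.\ \cite[Lemma 2.11]{IK}).

\begin{lem}\label{subst}\leavevmode
\begin{enumerate}
\item If the free variables of $F,G$ are among $\vec x$, then for every $C$,
\[
\QGL_m\vdash\Box^*\forall\vec x(F\leftrightarrow G)\to(C(F)\leftrightarrow C(G)).
\]
\item If $A(p)$ is modalized in $p$, then for all $F,G$ the logic $\QGL$ proves
\begin{gather*}
\Box(F\leftrightarrow G)\to(A(F)\leftrightarrow A(G)),\\
\boxdot(F\leftrightarrow A(F))\land\boxdot(G\leftrightarrow A(G))\to(F\leftrightarrow G).
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
Clause 1 is proved by induction on $C$. The antecedent is a sentence, which handles $\forall$, and it implies its own necessitation by (\ref{basic}), which handles $\Box$. The first formula of clause 2 is \cite[Lemma 2.11]{IK}. Let $H$ be the antecedent of the second and $E$ its consequent. The first gives $H\to(\Box E\to E)$. Since $H\to\Box H$, we get $H\to\boxdot(\Box E\to E)$, and hence $H\to E$.
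\end{proof}

\begin{rem}
For $\LL\supseteq\QGL$, if any formula $B$ satisfies $\LL\vdash B\leftrightarrow A(B)$, then $A(p)$ has a fixed-point. Indeed, we may substitute $\bot$ for superfluous predicate symbols. If $z$ is a superfluous free variable and $z'$ is new, then $B(z)$ and $B(z')$ are equivalent by Lemma \ref{subst}.2, so $B$ is equivalent to $\forall zB$. Thus for subclasses of $\CW$, our FPP and local FPP agree with those of \cite{IK}.
\end{rem}

\section{Failure of the fixed-point property for classes which are not thin}

We use the following variant of \Smor's sentence:
\[
A_*(p):\equiv\forall x\bigl(\Box\Box P(x)\to\Box(p\to P(x))\bigr).
\]

\begin{thm}\label{neg}
If $\CC\subseteq\CW$ is not thin, then $A_*(p)$ has no fixed-point in $\MQ(\CC)$.
\end{thm}

A fixed-point would define parity in a model whose definable sets are finite or cofinite. This idea is taken from \cite{Mon84,Smo87}, and \cite[Section 3]{IK} carries it over to certain finite models. We claim no novelty for the counterexample on a single model. Our task is to reproduce it on an arbitrary frame having a high world with a large domain.

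For use in Section 6, formulas in the next three lemmas may contain $=$, read as identity.

\begin{defi}
A model on a frame of $\CW$ is \emph{$n$-marked} if it has a root $w$ of height $n$, and there are distinct $a_0,\dots,a_n\in D_w$ such that for all worlds $v$ and all $a\in D_v$,
\[
v\models P(a)\iff a\neq a_{h(v)} .
\]
\end{defi}

\begin{lem}\label{next}
In an $n$-marked model, for any sentence $G$, we have $v\models A_*(G)$ iff no successor $u$ of $v$ with $h(u)+1=h(v)$ satisfies $G$.
\end{lem}

\begin{proof}
Let $h(v)=i$, and consider $\Box\Box P(a)\to\Box(G\to P(a))$ at $v$. If $a$ is not an $a_j$ with $j<i$, then $\Box P(a)$ holds, so the implication is true. If $a=a_j$ with $j\leq i-2$, its antecedent is false. If $a=a_{i-1}$, its antecedent is true, and its consequent says that $G$ fails at all successors of height $i-1$.
\end{proof}

Let $\mathcal S$ be the model with set of worlds $\mathbb N$ and constant domain $\mathbb N$, in which $i\prec j$ iff $j<i$, and $i\models P(e)$ iff $e\neq i$. The submodel generated by $n$ is $n$-marked.

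\begin{lem}\label{cofinite}
Let $B$ be a sentence in $P$ and $=$, with parameters from $\mathbb N$. Then $\{i:\mathcal S,i\models B\}$ is finite or cofinite.
\end{lem}

\begin{proof}
Translate ``$P(x)$ holds at $i$'' as $x\neq i$, and ``$\Box G$ holds at $i$'' as ``$G$ holds at all $j<i$''. This defines the set in $(\mathbb N,<)$ by a first-order formula. Every such set is finite or cofinite, by quantifier elimination \cite[Section 3.2]{End01}.
\end{proof}

\begin{lem}\label{marked}
For every sentence $B$ in $P$ and $=$, there are numbers $n<c$ such that $B\leftrightarrow A_*(B)$ is valid in no $n$-marked model whose root has at least $c$ individuals.
\end{lem}

\begin{proof}
By Lemma \ref{cofinite}, choose $n$ for which the equivalence ``$\mathcal S,n\models B$ iff $n$ is even'' fails. Let $\ell$ be the number of variables in $B$, and put $c=n+1+\ell$. Let $\mathcal M$ be $n$-marked, with root $w$ and $|D_w|\geq c$.

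Say that tuples $\vec b$ from $D_v$ and $\vec e$ from $\mathbb N$ \emph{match} if, for all $s,t$ and all $i\leq n$,
\[
b_s=b_t\iff e_s=e_t,\qquad b_s=a_i\iff e_s=i .
\]
We claim that for every subformula $G$ of $B$, every $v$, and all matching values of the free variables of $G$,
\[
\mathcal M,v\models G(\vec b)\iff\mathcal S,h(v)\models G(\vec e).
\]
We argue by induction on $G$.
\begin{itemize}
\item Atoms and connectives are immediate.
\item For $\Box$, use that the successors of $v$ have exactly the heights below $h(v)$.
\item In $\forall xG$, fewer than $\ell$ variables are free. Both $D_v\setminus\{a_0,\dots,a_n\}$ and $\mathbb N\setminus\{0,\dots,n\}$ have at least $\ell$ elements. So any value of $x$ on one side can be answered on the other side so that the extended tuples match.
\end{itemize}

If $B\leftrightarrow A_*(B)$ were valid in $\mathcal M$, then by Lemma \ref{next} and induction on height, $B$ would hold exactly at the worlds of even height. By the claim for $w$, this contradicts the choice of $n$.
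\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Let $B$ be a sentence in $P$, and take $n,c$ from Lemma \ref{marked}. Some frame in $\CC$ has a world of height at least $c$ with more than $c$ individuals. A world $w$ of height $n$ is reachable from it, and $|D_w|>c$. Interpret $P$ so that the submodel generated by $w$ is $n$-marked. Then $B\leftrightarrow A_*(B)$ fails at some world.
\end{proof}

\section{The fixed-point theorem for logics of finite rank and the classification of subclasses of $\CW$}

Fix $m\geq1$. We replace the bound on height in \cite[Theorem 4.1]{IK} by a weaker bound, which counts only those steps along a path at which a new witness for a formula $\Diamond Q(\vec y)$ is needed.

\begin{defi}
An \emph{$(r,k)$-list} is a list $\vec Q=Q_1,\dots,Q_r$ of formulas with at most $k$ free variables each. Let $\vec y_i$ be the free variables of $Q_i$. Define sentences $\sigma_n=\sigma_n(\vec Q)$ and $T_n=T_n(\vec Q)$ by
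\[
\sigma_0:\equiv\top,\qquad
T_n:\equiv\bigvee_{i=1}^r\exists\vec y_i\bigl(\Diamond Q_i\land\Box(Q_i\to\sigma_n)\bigr),\qquad
\sigma_{n+1}:\equiv\Diamond^*T_n .
\]
A logic $\LL\supseteq\QGL_m$ has \emph{finite rank} if for all $r,k$ there is $n$ such that $\LL\vdash\neg\sigma_n(\vec Q)$ for every $(r,k)$-list $\vec Q$.
\end{defi}

\begin{thm}\label{fpt}
Let $X(\vec x)\leftrightarrow A$ be an equation, and let $\Box C_1,\dots,\Box C_r$ be the outermost boxed subformulas of $A$. For each $n$ one can compute a candidate $F$ such that
\[
\QGL_m\vdash\neg\sigma_n\bigl(\neg C_1(F),\dots,\neg C_r(F)\bigr)\to\forall\vec x\,(F\leftrightarrow A(F)).
\]
Consequently, every logic of finite rank has the RFPP.
\end{thm}

Until the end of the proof, $\vdash$ means provability in $\QGL_m$. We define candidates $F_j$ and sentences $K_j$. The sentence $K_j$ guarantees that $F_j$ is correct from the present world on, and $F_{j+1}$ consults only the worlds where this guarantee holds.
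\begin{enumerate}
\item $F_0:\equiv\top$ and $K_0:\equiv\bot$.
\item $F_{j+1}$ results from $A$ by replacing each outermost $\Box C_i$ by $\Box(K_j\to C_i(F_j))$.
\item $K_{j+1}:\equiv\Box^*\forall\vec x\,(F_{j+1}\leftrightarrow A(F_{j+1}))$.
\end{enumerate}
The replaced occurrences contain every occurrence of $X$ and lie under no $\Box$. So predicate logic gives the following rule, for any sentence $H$ and candidate $G$:
\begin{equation}\label{repl}
\begin{split}
&\text{if }\vdash H\to\bigl(\Box(K_j\to C_i(F_j))\leftrightarrow\Box C_i(G)\bigr)\text{ for all }i,\\
&\text{then }\vdash H\to\forall\vec x\,(F_{j+1}\leftrightarrow A(G)).
\end{split}
\end{equation}

\begin{lem}\label{stable}
If $j\leq l$, then $\vdash K_j\to K_l$, and $\vdash K_j\to(C(F_j)\leftrightarrow C(F_l))$ for every formula $C$.
\end{lem}

\begin{proof}
It suffices to treat $l=j+1$. By (\ref{basic}), or trivially if $j=0$, we have $\vdash K_j\to\Box K_j$, and hence $\vdash K_j\to\Box^*K_j$. So (\ref{repl}) applies with $H\equiv K_j$ and $G\equiv F_j$. As $K_j$ also implies $\forall\vec x(F_j\leftrightarrow A(F_j))$, we obtain $\vdash K_j\to\forall\vec x(F_j\leftrightarrow F_{j+1})$, and therefore
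\[
\vdash K_j\to\Box^*\forall\vec x\,(F_j\leftrightarrow F_{j+1}).
\]
The second assertion follows by Lemma \ref{subst}.1. Taking $C\equiv A$, we get $\vdash K_j\to\forall\vec x(F_{j+1}\leftrightarrow A(F_{j+1}))$. With $\vdash K_j\to\Box^*K_j$, this gives $\vdash K_j\to K_{j+1}$.
\end{proof}

\begin{lem}\label{progress}
Let $Q_i:\equiv\neg C_i(F_n)$ for $1\leq i\leq r$. Then $\vdash\neg\sigma_j(\vec Q)\to K_j$ for all $j\leq n$.
\end{lem}

\begin{proof}
We use induction on $j$. The case $j=0$ is trivial. Assume the assertion for some $j<n$, and put $E:\equiv\forall\vec x(F_{j+1}\leftrightarrow A(F_{j+1}))$, so that $K_{j+1}\equiv\Box^*E$. By Lemma \ref{stable},
\begin{equation}\label{e1}
\vdash\Box(K_j\to C_i(F_j))\leftrightarrow\Box(K_j\to\neg Q_i).
\end{equation}
By the induction hypothesis, $\Box(K_j\to\neg Q_i)$ implies $\Box(Q_i\to\sigma_j)$. Under $\neg T_j$, the latter implies $\Box\neg Q_i$. Hence
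\begin{equation}\label{e2}
\vdash\neg T_j\to\bigl(\Box(K_j\to\neg Q_i)\leftrightarrow\Box\neg Q_i\bigr).
\end{equation}
By (\ref{basic}), $\vdash\Box^+E\to\Box K_{j+1}$. Since $j+1\leq n$, Lemma \ref{stable} gives
\begin{equation}\label{e3}
\vdash\Box^+E\to\bigl(\Box\neg Q_i\leftrightarrow\Box C_i(F_{j+1})\bigr).
\end{equation}
By (\ref{e1})--(\ref{e3}), rule (\ref{repl}) applies with $H\equiv\neg T_j\land\Box^+E$ and $G\equiv F_{j+1}$. It yields $\vdash\neg T_j\to(\Box^+E\to E)$. Prefixing $\Box^*$ and using (\ref{basic}), we obtain $\vdash\Box^*\neg T_j\to\Box^*E$, that is, $\vdash\neg\sigma_{j+1}\to K_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fpt}]
Take $F:\equiv F_n$ and apply Lemma \ref{progress} with $j=n$. For the last assertion, let $k$ bound the number of free variables of each $C_i$. Whatever $n$ is, the formulas $\neg C_i(F_n)$ form an $(r,k)$-list. So we may use the $n$ which finite rank provides for $r$ and $k$.
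\end{proof}

We first recover the Iwata--Kurahashi theorem, now for all equations.

\begin{cor}\label{height}
For every equation and every $n$, one can compute a candidate $F$ with $\QK\vdash\Box^{n+1}\bot\to(F\leftrightarrow A(F))$.
\end{cor}

\begin{proof}
Put $m=n+1$ and $\LL=\QK+\Box^m\bot$. Then $\LL\vdash\Box^+(\Box^+E\to E)\to\Box^iE$ for all $E$ and $i\geq1$. This is clear for $i\geq m$. For $i<m$ it follows by downward induction, since the cases above $i$ give $\Box^i\Box^+E$, while the antecedent gives $\Box^i(\Box^+E\to E)$. Thus $\LL\supseteq\QGL_m$.

Using $\QK\vdash\Diamond^{l+1}\top\to\Diamond^l\top$, induction on $j$ shows $\QK\vdash\sigma_j\to\Diamond^j\top$. So $\LL\vdash\neg\sigma_m$ for every list, and Theorem \ref{fpt} applies. Finally, $\LL\vdash E$ implies $\QK\vdash\Box^m\bot\to E$, because $\QK\vdash\Box^m\bot\to\Box\Box^m\bot$.
\end{proof}

For the rest of this section let $m=1$. A \emph{\Lob\ model} is a transitive model in which all instances of \Lob's axiom are valid. Every model on a frame of $\CW$ is one. If a sentence $E$ holds at a world of a \Lob\ model, then $E\land\Box\neg E$ holds at some reachable world. The counting in the next lemma rests on the fact that a boxed formula changes its value at most once along a chain, as in the semantical proofs for $\GL$ \cite[Chapter 8]{Boo93}.

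\begin{lem}\label{count}
Let $\vec Q$ be an $(r,k)$-list and $n=c+rc^k$. Then $\neg\sigma_n(\vec Q)$ is valid in every \Lob\ model on a $c$-thin frame.
\end{lem}

\begin{proof}
By induction on $j$, the sentence $\sigma_{j+1}\to\sigma_j$ is valid. Suppose that $\sigma_n$ holds somewhere. We construct worlds
\[
v_n\prec u_n\preceq v_{n-1}\prec u_{n-1}\preceq\dots\preceq v_1\prec u_1 ,
\]
where $\preceq$ means $\prec$ or $=$. Given a world satisfying $\sigma_j$ with $j\geq1$, choose a reachable $v_j\models\sigma_j\land\Box\neg\sigma_j$. Since $\sigma_j$ is equivalent to $T_{j-1}\lor\Diamond T_{j-1}$, we have $v_j\models T_{j-1}$. So there are an index $i_j$ and a tuple $\vec a_j$ from $D_{v_j}$ with
\[
v_j\models\Diamond Q_{i_j}(\vec a_j)\land\Box(Q_{i_j}(\vec a_j)\to\sigma_{j-1}).
\]
Choose a successor $u_j$ of $v_j$ satisfying $Q_{i_j}(\vec a_j)$. Then $u_j\models\sigma_{j-1}\land\neg\sigma_j$, and we continue from $u_j$.

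Let $l<j$. As $u_l\not\models\sigma_l$, also $u_l\not\models\sigma_{j-1}$. Since $v_j\prec u_l$, it follows that $u_l\not\models Q_{i_j}(\vec a_j)$. But $u_l\models Q_{i_l}(\vec a_l)$. Hence the pairs $(i_j,\vec a_j)$ are pairwise distinct.

The path $v_c\prec\dots\prec v_1\prec u_1$ has length $c$, so $|D_{v_c}|\leq c$. For $c\leq j\leq n$, the tuple $\vec a_j$ lies in $D_{v_c}$. This leaves at most $rc^k$ possibilities for $rc^k+1$ distinct pairs, a contradiction.
\end{proof}

\begin{thm}\label{main}
For every $\CC\subseteq\CW$, the following are equivalent.
\begin{enumerate}
\item $\CC$ is thin.
\item $\MQ(\CC)$ has finite rank.
\item $\CC$ has the RFPP.
\item $\CC$ has the FPP.
\item $A_*(p)$ has a fixed-point in $\MQ(\CC)$.
\end{enumerate}
Moreover, $\CC$ has the local FPP iff each of its frames is thin.
\end{thm}

\begin{proof}
Lemma \ref{count} gives $1\Rightarrow2$, and Theorem \ref{fpt} gives $2\Rightarrow3$. The implications $3\Rightarrow4\Rightarrow5$ are trivial, and $5\Rightarrow1$ is Theorem \ref{neg}. For the last assertion, apply the equivalence to singletons.
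\end{proof}

All entries of \cite[Table 1]{IK} are instances of this theorem.

\begin{rem}
Add to $\QGL$ the axioms $\neg\sigma_{c+rc^k}(\vec Q)$, for all $r,k$ and all $(r,k)$-lists. By Theorem \ref{fpt}, every equation has a computable fixed-point in this recursively axiomatized logic. By Lemma \ref{count}, the logic is valid in every frame of $\CW$ whose domains have at most $c$ elements. So it proves no $\Box^{n+1}\bot$, and Theorem \ref{fpt} covers strictly more logics than \cite[Theorem 4.1]{IK}. Taking $c=1$ and using the Kripke completeness of $\GL$, we also recover the de Jongh--Sambin theorem.
\end{rem}

\section{The relational fixed-point property without transitivity}

For non-transitive frames, fixed-points may be missing already at the propositional level. Apart from this, failure of thinness is the only obstruction to the RFPP.

\begin{thm}\label{nontrans}
A class $\CC$ of conversely well-founded frames has the RFPP iff it is thin and has the propositional FPP.
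\end{thm}

For example, every thin class of conversely well-founded frames for one of Sacchetti's logics has the RFPP. We begin with necessity.

\begin{lem}\label{necess}
If $\CC$ is a class of conversely well-founded frames which is not thin, then $X(x)\leftrightarrow\exists y(R(x,y)\land\Box X(y))$ has no fixed-point in $\MQ(\CC)$.
\end{lem}

\begin{proof}
Suppose that $F(x)$ is a fixed-point, of modal depth $d$. Up to equivalence in $\mathbf K$, there are finitely many variable-free propositional formulas of depth at most $d$, say $t$. Choose a frame in $\CC$ and a world $w$ with $h(w)\geq t$ and $|D_w|>t$, and pass to the subframe generated by $w$. Choose $f:\bigcup_vD_v\to\{0,\dots,t\}$ mapping $D_w$, and hence every $D_v$, onto $\{0,\dots,t\}$. At every world, let $R(a,b)$ hold iff $f(a)=f(b)+1$. By the equation and induction on $f(a)$,
\[
v\models F(a)\iff v\models\Box^{f(a)}\bot\qquad(a\in D_v).
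\]

For $i\leq t$, form $F^{[i]}$ from $F(i)$ by expanding each universal quantifier into a conjunction over $0,\dots,t$, and then replacing $R(j,l)$ by $\top$ if $j=l+1$ and by $\bot$ otherwise. This is a variable-free propositional formula of depth at most $d$. Since $f$ maps each domain onto $\{0,\dots,t\}$, induction on subformulas shows that $v\models F(a)$ iff $v\models F^{[f(a)]}$.

There are $i<j\leq t$ such that $F^{[i]}$ and $F^{[j]}$ are equivalent. Then $\Box^i\bot$ and $\Box^j\bot$ agree at every world reachable from $w$. But they disagree at a world of height $i$.
\end{proof}

For sufficiency, fix a class $\CC$ of $c$-thin conversely well-founded frames with the propositional FPP.

\begin{lem}\label{prop}\leavevmode
\begin{enumerate}
\item There is $m\geq1$ such that, in the frames of $\CC$, every world reachable from $w$ is reachable from $w$ in at most $m$ steps.
\item Let $E_1(\vec p,\vec q),\dots,E_l(\vec p,\vec q)$ be propositional formulas modalized in each of $\vec p=p_1,\dots,p_l$. There are propositional formulas $G_s(\vec q)$ such that all $G_s\leftrightarrow E_s(\vec G,\vec q)$ are valid in $\CC$.
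\end{enumerate}
\end{lem}

\begin{proof}
1. Let $G(q)$ be a propositional fixed-point of $\Box(q\land p)$, of modal depth at most $m$, where $m\geq1$. By induction on height, $G$ holds at $w$ iff $q$ holds at all worlds reachable from $w$ in at least one step. Make $q$ true exactly at the worlds within $m$ steps of $w$. Then $G$ has the same value at $w$ as when $q$ is true everywhere. So $G$ is true at $w$, which proves the assertion.

2. This is the usual elimination of unknowns. By induction, solve the first $l-1$ equations with $p_l$ as a parameter, and insert the solutions into $E_l$. The result is modalized in $p_l$. Take its fixed-point and substitute it for $p_l$ in the other solutions.
\end{proof}

With this $m$, the operator $\Box^*$ means ``at all reachable worlds''. Fix an equation $X(\vec x)\leftrightarrow A$, with $X$ of arity $k$. Take any model on a frame of $\CC$. By recursion on height, reinterpret $X$ so that $X(\vec x)\leftrightarrow A$ is valid; this is possible because $A$ is modalized. It suffices to find a candidate, independent of the model, which agrees with $X$ at every world.

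As a substitute for equality, let $x\approx y$ be the conjunction of the formulas
\[
\Box^*\forall\vec z\,\forall\vec z\,'\bigl(P(\vec z,x,\vec z\,')\leftrightarrow P(\vec z,y,\vec z\,')\bigr),
\]
over all predicate symbols $P\neq X$ of $A$ and all their argument places. This relation is reflexive, and if $a\approx b$ holds at $w$, it holds at all worlds reachable from $w$. For tuples, read $\approx$ componentwise.

\begin{lem}\label{congr}
Let $G$ contain only $X$ and predicate symbols of $A$. If $v\models\vec a\approx\vec b$, then $v\models G(\vec a)\leftrightarrow G(\vec b)$.
\end{lem}

\begin{proof}
We use induction on $h(v)$. At $v$, the assertion holds for atoms other than $X$, by changing one argument at a time. It holds for boxed formulas by the induction hypothesis. It is preserved by connectives and, as $\approx$ is reflexive, by quantifiers. So it holds for $A$, hence for atoms $X(\vec y)$, and hence for all $G$.
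\end{proof}

Call a candidate \emph{$j$-correct} if, in every model as above, it agrees with $X$ at all worlds having at least $j$ individuals.

\begin{lem}\label{descent}
Let $1\leq j\leq c$. If there is a $(j+1)$-correct candidate $H$, then there is a $j$-correct candidate.
\end{lem}

\begin{proof}
Take new variables $\vec y=y_1,\dots,y_c$, and put $\Cov(\vec y):\equiv\forall z\bigvee_{i=1}^c z\approx y_i$. Consider formulas $G$ as in Lemma \ref{congr} with free variables among $\vec y$. Define $G^\circ$ by recursion on length. The operation fixes atoms, commutes with connectives and $\Box$, and
\[
(\forall zG)^\circ:\equiv\Bigl(\Cov(\vec y)\land\bigwedge_{i=1}^c(G[y_i/z])^\circ\Bigr)\lor\bigl(\neg\Cov(\vec y)\land(\forall zG)(H)\bigr).
\]
Recall that $(\forall zG)(H)$ has $H$ in place of $X$.

For $s\in\{1,\dots,c\}^k$, let $\vec y_s=y_{s_1},\dots,y_{s_k}$ and $A_s:\equiv A[\vec y_s/\vec x]$. The formula $A_s^\circ$ is built by connectives and $\Box$ from atoms $X(\vec y_t)$, all under $\Box$, and formulas without $X$. Write $p_t$ for $X(\vec y_t)$, and abbreviate the formulas without $X$ by variables $\vec q$. Then $A_s^\circ$ becomes a propositional formula $E_s(\vec p,\vec q)$. Solve the system $p_s\leftrightarrow E_s$ by Lemma \ref{prop}.2, and restore the formulas abbreviated by $\vec q$. Call the results $G_s(\vec y)$. We show that the candidate
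\[
F:\equiv\exists\vec y\Bigl(\Cov(\vec y)\land\bigvee_s\bigl(\vec x\approx\vec y_s\land G_s(\vec y)\bigr)\Bigr)\lor\bigl(\neg\exists\vec y\,\Cov(\vec y)\land H\bigr)
\]
is $j$-correct.

Let $|D_w|\geq j$. If $w\not\models\exists\vec y\,\Cov(\vec y)$, then $|D_w|>c\geq j$, so $F$, $H$ and $X$ agree at $w$.

Otherwise, take any $\vec b$ with $w\models\Cov(\vec b)$. We claim that $G^\circ(\vec b)\leftrightarrow G(\vec b)$ holds at every $v$ reachable from $w$. In the induction on $G$, only the quantifier case needs attention.
\begin{itemize}
\item If $v\models\Cov(\vec b)$, apply Lemma \ref{congr} and the induction hypothesis.
\item If $v\not\models\Cov(\vec b)$, some $a\in D_v$ satisfies $a\approx b_i$ at $v$ for no $i$. By the persistence of $\approx$, we have $a\notin D_w$. Thus $|D_v|\geq j+1$, and $H$ agrees with $X$ at all worlds reachable from $v$. So $(\forall zG)(H)$ and $\forall zG$ agree at $v$.
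\end{itemize}

Work in the submodel generated by $w$, with $\vec q$ evaluated at $\vec b$. By the claim, the truth sets of the sentences $X(\vec b_s)$ solve the system $p_s\leftrightarrow E_s$. So do those of the sentences $G_s(\vec b)$. A modalized system has only one solution, by induction on height. Hence $w\models G_s(\vec b)\leftrightarrow X(\vec b_s)$ for all $s$.

Every $k$-tuple $\vec a$ from $D_w$ satisfies $\vec a\approx\vec b_s$ for some $s$. So Lemma \ref{congr} gives
\[
w\models X(\vec a)\leftrightarrow\bigvee_s\bigl(\vec a\approx\vec b_s\land G_s(\vec b)\bigr).
\]
This holds for every $\vec b$ with $w\models\Cov(\vec b)$, so $F$ agrees with $X$ at $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nontrans}]
The RFPP implies the propositional FPP, and it implies thinness by Lemma \ref{necess}. For the converse, put $H_0:\equiv\top$ and $H_{i+1}:\equiv A(H_i)$. As $A$ is modalized, induction on $i$ shows that $H_i$ agrees with $X$ at all worlds of height less than $i$. By $c$-thinness, $H_c$ is $(c+1)$-correct. Applying Lemma \ref{descent} $c$ times gives a $1$-correct candidate, which is a fixed-point.
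\end{proof}

\section{The fixed-point property for logics with equality}

Theorem \ref{main} classifies the Kripke complete extensions of $\QGL$, but $\QGL$ itself is incomplete \cite{Mon84}. With rigid equality, no completeness assumption is needed.

In this section $=$ is a logical symbol: nothing is substituted for it, and it may occur in candidates. Let $\QGL^=$ be $\QGL$ in this language together with
\[
x=x,\qquad x=y\to(A(x)\to A(y)),\qquad x\neq y\to\Box\,x\neq y ,
\]
where $A$ is arbitrary. These axioms imply $x=y\to\Box\,x=y$, and they are valid whenever $=$ is read as identity. Thinness is now expressed by
\[
\tau_c:\equiv\Diamond^c\top\to\exists y_1\dots\exists y_c\forall x\bigvee_{i=1}^cx=y_i .
\]

\begin{thm}\label{equality}
For every logic $\LL\supseteq\QGL^=$, the following are equivalent.
\begin{enumerate}
\item $\LL\vdash\tau_c$ for some $c\geq1$.
\item $\LL$ has finite rank (with $m=1$).
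\item $\LL$ has the RFPP.
\item $\LL$ has the FPP.
\item $A_*(p)$ has a fixed-point in $\LL$.
\end{enumerate}
\end{thm}

We use the strong completeness of $\QKf$ without equality: every $\QKf$-consistent set of sentences is true at some world of a transitive model (see \cite[Chapter 15]{HC96} or \cite[Chapter 6]{GSS09}). The following consequence is routine. It concerns models, not frames.

\begin{lem}\label{model}
If $\LL\supseteq\QGL^=$ does not prove a sentence $E$, then $E$ fails somewhere in a \Lob\ model in which $=$ is identity and all theorems of $\LL$ are valid.
\end{lem}

\begin{proof}
Regard $=$ as an ordinary predicate symbol. Take a transitive model with a root satisfying $\neg E$ and all sentences of $\LL$. By generalization and necessitation, all theorems of $\LL$ are valid in it. Replace the worlds by the finite paths from the root, ordered by proper extension, and give each path the domain and interpretation of its last world. By transitivity, this preserves truth.

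At a path $\pi$, the symbol $=$ denotes an equivalence relation $\sim_\pi$ on $D_\pi$ which all formulas respect. If $\pi\prec\pi'$, then $\sim_{\pi'}$ restricts to $\sim_\pi$. Name each $\sim_\pi$-class $Z$ by the pair $(\rho,Z\cap D_\rho)$, where $\rho$ is the shortest initial segment of $\pi$ whose domain meets $Z$. Distinct classes get distinct names, and the name of the class of an individual does not change when $\pi$ is extended. Replacing individuals by these names gives a model with increasing domains and the same true formulas, in which $=$ is identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equality}]
If $\LL\vdash\tau_c$, then every model given by Lemma \ref{model} has a $c$-thin frame. So $1\Rightarrow2$ follows from Lemma \ref{count}. Theorem \ref{fpt}, with $=$ treated as one more predicate symbol, gives $2\Rightarrow3$. The implications $3\Rightarrow4\Rightarrow5$ are trivial.

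For $5\Rightarrow1$, let $B$ be a fixed-point of $A_*(p)$, and take $n<c$ from Lemma \ref{marked}. Suppose $\LL\nvdash\tau_c$, and apply Lemma \ref{model}. Some world satisfies $\Diamond^c\top$, hence $\Diamond^n\top$, and has more than $c$ individuals. From it a world $w\models\Diamond^n\top\land\Box\neg\Diamond^n\top$ is reachable. The submodel generated by $w$ has its frame in $\CW$, with $h(w)=n$ and $|D_w|>c$. Choose distinct $a_0,\dots,a_n\in D_w$.

With new variables $z_0,\dots,z_n$, substitute
\[
\bigwedge_{i\leq n}\bigl(\Diamond^i\top\land\Box^{i+1}\bot\to x\neq z_i\bigr)
\]
for $P(x)$ in $B\leftrightarrow A_*(B)$. The result is a theorem of $\LL$, so it holds throughout the submodel when each $z_i$ has the value $a_i$. Under these values the displayed formula says $x\neq a_{h(v)}$ at $v$. Therefore $B\leftrightarrow A_*(B)$ is valid in an $n$-marked model with root $w$, contrary to Lemma \ref{marked}.
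\end{proof}

\section{Interpolation, and formulas having a fixed-point in $\QGL$}

A logic has the \emph{Craig interpolation property} if every provable implication between sentences has an interpolating sentence in their common predicate symbols. By \cite[Theorem 5.2]{IK}, this fails for Tanaka's logic $\NQGL$ \cite{Tana18}, which is the logic of the transitive frames of finite height. That class is not thin, so the following theorem extends their result.

\begin{thm}
If $\CC\subseteq\CW$ is not thin, then no logic $\LL$ with $\QGL\subseteq\LL\subseteq\MQ(\CC)$ has the Craig interpolation property.
\end{thm}

\begin{proof}
We follow \Smor's derivation of fixed-points from definability \cite{Smo78}, also used in \cite{IK}. Write $A$ for $A_*$. By Lemma \ref{subst}.2,
\[
\LL\vdash\boxdot(q\leftrightarrow A(q))\land q\to\bigl(\boxdot(q'\leftrightarrow A(q'))\to q'\bigr).
\]
Suppose that $G$ is an interpolant, so that $G$ is a sentence in $P$. Substituting $q$ for $q'$ gives $\LL\vdash\boxdot(q\leftrightarrow A(q))\to(q\leftrightarrow G)$. Now substitute $A(G)$ for $q$, and put $E:\equiv A(G)\leftrightarrow A(A(G))$. We obtain $\LL\vdash\boxdot E\to(A(G)\leftrightarrow G)$. Hence $\LL\vdash\Box E\to\Box(A(G)\leftrightarrow G)$, and $\LL\vdash\Box E\to E$ by Lemma \ref{subst}.2. By \Lob's rule $\LL\vdash E$, so $\LL\vdash A(G)\leftrightarrow G$. This contradicts Theorem \ref{neg}.
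\end{proof}

The \emph{$\Sigma$-formulas} are generated from boxed formulas by $\land,\lor,\exists$. By \cite[Theorem 6.2]{IK}, every Boolean combination of $\Sigma$-formulas and formulas without $p$ has a fixed-point in $\QGL$. Problem 6.8 of that paper asks whether, up to provable equivalence, any other modalized formula has one. The answer is yes.

\begin{thm}
The sentence $A_*(\neg p)$ has the fixed-point $\top$ in $\QGL$. It is not equivalent in $\QGL$ to any Boolean combination of $\Sigma$-formulas and formulas without $p$.
\end{thm}

\begin{proof}
Clearly $\QGL\vdash A_*(\neg\top)$. Expand $\mathcal S$ by making $p$ true exactly at the even worlds and all further predicate symbols false everywhere. Give all free variables the value $0$. By Lemma \ref{next}, $A_*(\neg p)$ holds at $i+1$ iff $i$ is even, so its truth set is neither finite nor cofinite.

By induction, the truth set of a $\Sigma$-formula with parameters is an initial segment of $\mathbb N$. The truth set of a formula without $p$ is finite or cofinite by Lemma \ref{cofinite}. So every Boolean combination of such formulas has a finite or cofinite truth set.
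\end{proof}

Two cases are not settled by our criteria.

\begin{prob}\leavevmode
\begin{enumerate}
\item In the language without equality, must a Kripke incomplete extension of $\QGL$ with the FPP have finite rank?
\item Does Theorem \ref{nontrans} remain true with the FPP in place of the RFPP?
\end{enumerate}
\end{prob}

\end{document}
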